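# Polynomial Time Approximation Schemes for Mobile Facility Location in Doubling, Minor-Free, and Low Highway Dimension Metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Mobile Facility Location, $k$ facilities are moved from given starting points so as to minimize the distance they travel plus the cost of connecting clients to them. The problem generalizes $k$-Median. The best known approximation ratio is $3+\varepsilon$, achieved by local search [Ahmadian et al. SODA 2013], and to our knowledge nothing better was known even in the Euclidean plane. We prove that local search is a polynomial-time approximation scheme (PTAS) in metrics of bounded doubling dimension, in graphs excluding a fixed minor, and in graphs of bounded highway dimension. This holds for arbitrary $k$ and arbitrary demands, and also when connection distances are raised to a fixed power, as in $k$-Means.

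## 1 Introduction

Facilities are often already deployed when the demand for them changes. Examples are ambulances, relief depots, and the centers of a clustering computed on older data. Relocating them improves the service, but relocation has its own cost.

Mobile Facility Location (MFL) models this trade-off. We are given $k$ facilities and a set of clients in a metric $(V,d)$, and must choose a destination for each facility. We pay the total distance moved by the facilities plus the total distance from the clients to their nearest destinations. Demaine et al. [14] introduced the problem and left its approximability open. Friggstad and Salavatipour [22] gave an 8-approximation and showed that $k$-Median reduces to MFL. Ahmadian, Friggstad, and Swamy [2] improved the ratio to $3+\varepsilon$.

For $k$-Median, much more is possible in the metrics that model geographic data. It has a PTAS in the plane [3], in doubling metrics [21, 11], in minor-free graphs [12], and in graphs of bounded highway dimension [20]. We study MFL in all these classes, using the following form of highway dimension.

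**Definition 1.** A metric has *highway dimension* $h:(0,1]\to\mathbb N$ if for all $\gamma\in(0,1]$, $v\in V$, and $r>0$ there is a set $Z(v,r)\subseteq V$ of at most $h(\gamma)$ points with the following property. Whenever $r<d(u,w)\le 4r-d(v,u)$, some $z\in Z(v,r)$ satisfies $d(u,z)+d(z,w)\le(1+\gamma)d(u,w)$.

In a graph, every shortest path between such $u$ and $w$ stays within distance $4r$ of $v$. Hence Definition 1 is implied by the original definition of Abraham et al. [1] and by those of [19, 18]. It also holds in doubling metrics, where we can take a $\gamma r/2$-net of the ball of radius $4r$ around $v$.

The known schemes for $k$-Median do not account for movement. The cost of occupying a set of destinations is that of a minimum-cost matching, and this couples decisions made far apart. Whether MFL has a PTAS has thus remained open in each of these classes.

### 1.1 Our results

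We treat a slightly more general problem, $\mathrm{MFL}^q$, where $q$ is a fixed positive integer. An instance consists of a finite metric $(V,d)$, starting points $a_1,\dots,a_k\in V$, a non-empty set $F\subseteq V$ of allowed destinations, and demands $\chi:V\to\mathbb Q_{\ge0}$. Distances are rational. Points of positive demand are *clients*. A *solution* is a multiset $S$ of $k$ points of $F$, and

$$\mathrm{cost}(S)=\mathrm{mov}(S)+\sum_{j\in V}\chi(j)\,d(j,S)^q,$$

where $\mathrm{mov}(S)$ is the minimum length of a perfect matching between $A=\{a_1,\dots,a_k\}$ and $S$. MFL is the case $q=1$ and $F=V$. A *$p$-swap* replaces at most $p$ members of a solution.

**Theorem 2.** Fix $q$, and fix a class of metrics of bounded doubling dimension, of bounded highway dimension, or given by edge-weighted graphs excluding a fixed minor. For every $\varepsilon>0$ there is a constant $p$ such that local search with $p$-swaps computes a $(1+\varepsilon)$-approximation for $\mathrm{MFL}^q$ on this class. The algorithm is deterministic and takes $N^{O(p)}$ time on inputs of size $N$.

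**Corollary 3.** $\mathrm{MFL}^q$ has a PTAS in Euclidean space of fixed dimension, also when the facilities may move to arbitrary points of the space.

Scaling up the demands makes movement negligible, so $\mathrm{MFL}^q$ inherits the NP-hardness of $k$-Median, which holds even at highway dimension 1 [20].

Our constant $p$ is very large, and we make no attempt to optimize it. We also do not treat the variant in which each facility has its own cost per unit distance, for which the ratio remains $3+\varepsilon$ [2].

### 1.2 Related work

**On movement problems.** The local search we analyze was proposed by Halper [24], and its ratio $3+\varepsilon$ is tight in general metrics [2]. With arbitrary movement costs, MFL is a special case of Matroid Median, which gives an 8-approximation [27]. Deng, Li, and Rabani [15] study clustering over several time steps with moving centers. Coester, Huang, and Mitzenmacher [10] study an online version, a single round of which is MFL when the objective is $k$-Median.

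**On clustering.** For general metrics, a $(1+2/e+\varepsilon)$-approximation for $k$-Median was recently announced [26]. It does not address movement costs. That local search is a PTAS for $k$-Median and $k$-Means was proved by Cohen-Addad, Klein, and Mathieu [12] for Euclidean and minor-free metrics, and by Friggstad, Rezapour, and Salavatipour [21] for doubling metrics. Another standard tool is an embedding into graphs of polylogarithmic treewidth [28, 19, 13, 25]. For MFL, the natural dynamic program on such a graph records how many facilities pass through each vertex of a bag, and so needs superpolynomial time.

### 1.3 Our techniques

Theorem 2 follows from an exchange property.

**Lemma 4.** Fix $q$ and a class as in Theorem 2. For every $\varepsilon>0$ there is a $p$ such that the following holds. For any two solutions $L$ and $O$ there are solutions $S_1,\dots,S_m$ with $m\le k$, each obtained from $L$ by a $p$-swap, such that

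$$\sum_{i=1}^m\big(\mathrm{cost}(S_i)-\mathrm{cost}(L)\big)\le(1+\varepsilon)\,\mathrm{cost}(O)-(1-\varepsilon)\,\mathrm{cost}(L).$$

**On the swaps.** For $k$-Median one cuts $L\cup O$ into small regions and swaps region by region. For MFL we would also like to swap the two destinations of each facility together. These pairs can join the regions in the pattern of an expander, and then no good partition exists.

We therefore let facilities trade destinations. Two facilities whose routes pass through a common *hub* can exchange the second halves of their routes. A swap then only needs to be balanced at each hub. If the hubs are nested to bounded depth, the Steinitz lemma yields balanced swaps of bounded size. This use of the Steinitz lemma is borrowed from block-structured integer programming [17].

Routes occur at all length scales, so the depth is not bounded a priori. We let short routes borrow an error budget from neighbouring long ones, and then separate the scales by random shifting [4]. Afterwards each point needs hubs of only two scales, one for its route and one for its clients.

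**On the hubs.** A *walk* is a sequence $(v_0,\dots,v_m)$ of points with $m\ge1$, and its length is $\sum_i d(v_{i-1},v_i)$. The *detour* of inserting $z$ into its $i$-th step is $d(v_{i-1},z)+d(z,v_i)-d(v_{i-1},v_i)$.

**Definition 5.** A *hub system* of scale $r$ and depth $t$ is a set of *hubs* $(B,z)$, with $B\subseteq V$ and $z\in V$, such that

- the sets $B$ form a laminar family and have diameter at most $tr$, and
- each point lies in $B$ for at most $t$ hubs $(B,z)$.

A hub $(B,z)$ *serves* a walk with error $\alpha$ if $B$ contains both ends of the walk and $z$ can be inserted into some step with detour at most $\alpha$.

A metric is *$\tau$-shallow* if for all $r>0$ and $\delta\in(0,1)$ there is a random hub system of scale $r$ and depth $\tau(\delta)$ in which each fixed walk of length at most $r$ is served with error $\delta r$ with probability at least $1-\delta$. We call this an *$(r,\delta)$-system*.

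**Lemma 6.** For each class in Theorem 2 there is a function $\tau$ such that all metrics of the class are $\tau$-shallow.

This is the only property of the metric that our analysis uses. A hub need not be close to the ends of a walk that it serves, a feature we take from the interfaces of Feldmann and Saulpic [20]. Three further ingredients have precedents:

- Chains of facility moves appear in [2].
- Our anchors resemble the pairs of nearby centers that are kept together in [21, 12].
- Letting each client pay a large factor with tiny probability follows the treatment of badly cut clients in [11, 20].

### 1.4 Outline

Section 2 collects the tools we need, and Section 3 proves Lemma 6. Section 4 gives the algorithm and proves Lemma 4 and Theorem 2. Section 5 proves Corollary 3.

## 2 Preliminaries

We write $\mathrm{Ball}(v,r)$ for the set of points at distance at most $r$ from $v$.

**On minor-free graphs.** Let $\mathcal P$ be a totally ordered partition of the vertices of an edge-weighted graph. A part $Y$ is *weakly $r$-reachable* from a part $X$ if some path of length at most $r$ from $X$ to $Y$ meets no part smaller than $Y$. The following result builds on the buffered cop decompositions of Chang et al. [7].

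**Theorem 7** (Bourneuf and Pilipczuk [5]). Let $G$ be an edge-weighted $H$-minor-free graph and let $r>\rho>0$. There is an ordered partition of $V(G)$ into parts inducing connected subgraphs of diameter at most $\rho$, such that at most $c$ parts are weakly $r$-reachable from any part. Here $c$ depends only on $H$ and $r/\rho$.

The empty graph has *treedepth* 0. A graph has treedepth at most $b$ if deleting a suitable vertex from each component leaves treedepth at most $b-1$. Such a graph has no path on $2^b$ vertices. The next result relies on [9].

**Theorem 8** (Dvořák and Sereni [16]). For every graph $H$ and $\delta>0$ there is a $b$ such that every $H$-minor-free graph $G$ has a random vertex set $Z$ for which $G-Z$ always has treedepth at most $b$, and $\Pr[v\in Z]\le\delta$ for every vertex $v$.

**On zero-sum families.**

**Lemma 9.** A finite family of vectors in $\{-M,\dots,M\}^c$ with sum zero can be partitioned into zero-sum subfamilies of size at most $(2cM+1)^c$.

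*Proof.* Partition it into minimal non-empty zero-sum subfamilies. By the Steinitz lemma [23], each can be ordered so that all partial sums have maximum norm at most $cM$. By minimality, the non-empty partial sums are distinct. ∎

**On movement costs.** We identify multisets with formal sums of points. A *step* $u\to v$ has boundary $v-u$ and is declared positive or negative. Its *price* is $d(u,v)$ or $-d(u,v)$ accordingly. For a multiset $J$ of steps, $\partial J$ is the sum of the boundaries and $\mathrm{price}(J)$ is the sum of the prices.

**Lemma 10.** Let $L$ be a solution and $I$ a multiset of positive steps with $\partial I=L-A$. Let $J$ be a multiset of steps whose negative members are reversals of distinct members of $I$. If $S=L+\partial J$ is a solution, then $\mathrm{mov}(S)\le\mathrm{price}(I)+\mathrm{price}(J)$.

*Proof.* From the union of $I$ and $J$, delete each negative step together with its reversal. This changes neither boundary nor price. The remaining steps are positive and have boundary $S-A$. They therefore decompose into closed walks and possibly trivial walks matching $A$ to $S$. The triangle inequality gives the claim. ∎

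## 3 Decomposing the metric

We now prove Lemma 6. Doubling metrics satisfy Definition 1, so only two classes need to be considered. We first reduce to walks with one step, which we call *pairs*.

**Lemma 11.** If Definition 5 holds for pairs with a function $\tau_0$, then the metric is $\tau$-shallow for $\tau(\delta)=\tau_0(\delta^2/9)$.

*Proof.* Use the system for pairs with parameter $\delta'=\delta^2/9$. Cut a walk of length at most $r$ into pieces by repeatedly removing the longest prefix of length at most $\delta r/4$, or a single step if that prefix is empty. Two consecutive pieces have total length more than $\delta r/4$, so there are at most $9/\delta$ pieces. With probability at least $1-\delta$, the pair of ends of every piece is served with error $\delta' r$.

The sets of the hubs of consecutive pieces intersect. By laminarity one of these hubs, say $(B,z)$, has a set containing all the others. So $B$ contains both ends of the walk. If the piece of this hub is a single step, we are done. Otherwise $z$ is within $\delta r/4+\delta' r\le\delta r/2$ of the first point of the piece. Inserting $z$ after that point has detour at most $\delta r$. ∎

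A *$\rho$-component* is a connected component of the graph on $V$ that joins points at distance at most $\rho$. Under Definition 1, these components have polynomial growth above scale $\rho$.

**Lemma 12.** Assume Definition 1. Let $\gamma\le1/20$, $h=h(\gamma)\ge1$, and $g(x)=(2h)^{\lceil14\log_2x\rceil}$. For every $\rho$-component $Q$, point $v$, and $x\ge1$, the set $Q\cap\mathrm{Ball}(v,x\rho)$ can be covered by $g(x)$ balls of radius $2\rho$.

*Proof.* As $0.95^{14}<1/2$, it suffices to cover $Q\cap\mathrm{Ball}(v,R)$ by $2h$ balls of radius $0.95R$ whenever $R\ge2\rho$. This is trivial if $Q$ lies in a ball of radius $0.4R$.

Otherwise let $u\in Q\cap\mathrm{Ball}(v,R)$. Following steps of length at most $\rho$ from $u$, we reach a point $w$ with $0.4R<d(u,w)\le0.9R$. Definition 1 applies to $u,w$ with $r=0.4R$ if $d(u,w)\le0.6R$, and with $r=0.6R$ otherwise. Thus $u$ is within $1.05\cdot0.9R\le0.95R$ of $Z(v,0.4R)\cup Z(v,0.6R)$. ∎

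**Lemma 13.** Metrics of highway dimension $h$ satisfy Definition 5 for pairs, with $\tau$ depending only on $h$.

*Proof.* Fix $r$ and $\delta$, and let $\gamma=\min\{\delta,1/20\}$. We first partition each $r$-component $Q$ as in [6]. Take a maximal set of centers in $Q$ with pairwise distances more than $4r$. Order the centers randomly, and choose $R$ uniformly from $[xr,2xr]$, where $x\ge4$ is fixed below. Assign each point of $Q$ to the first center within distance $R$.

Let $d(u,w)\le r$, so that $u$ and $w$ lie in the same $r$-component. By Lemma 12, at most $g(3x)$ centers can claim either point. Suppose the $i$-th closest center to $\{u,w\}$ is the first to claim one of them, and claims only one. Then $R$ lies in a given interval of length at most $r$, and this center precedes the $i-1$ closer ones. Hence $u$ and $w$ are separated with probability at most $(1+\ln g(3x))/x$. Choose $x$, depending only on $h$ and $\delta$, so that this is at most $\delta$.

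Let $\rho_i=(3/4)^ir$ for $0\le i\le m$, where $m$ is minimal with $4\rho_m\le\delta r$. For each $i$, consider every non-empty intersection $B$ of a part with a $\rho_i$-component. Cover $B$ by $g(2xr/\rho_i)$ balls $\mathrm{Ball}(v,2\rho_i)$. For each such $v$, create the hubs $(B,z)$ with $z\in\{v\}\cup Z(v,3\rho_i/4)$. The sets $B$ are laminar and have diameter at most $4xr$, and the depth is bounded in terms of $h$ and $\delta$.

Suppose $u$ and $w$ lie in the same part, and let $i\le m$ be maximal with $d(u,w)\le\rho_i$. Both points lie in one set $B$ for this $i$, and $u\in\mathrm{Ball}(v,2\rho_i)$ for one of its balls. If $i=m$, the detour through $v$ is at most $4\rho_m\le\delta r$. Otherwise $3\rho_i/4<d(u,w)\le3\rho_i-d(v,u)$, so a point of $Z(v,3\rho_i/4)$ has detour at most $\gamma r\le\delta r$. ∎

**Lemma 14.** Shortest-path metrics of $H$-minor-free graphs satisfy Definition 5 for pairs, with $\tau$ depending only on $H$.

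*Proof.* Apply Theorem 7 with $\rho=\delta r/2$. Let $G'$ be the graph on the parts in which two parts are adjacent if an edge of length at most $r$ joins them. It is $H$-minor-free.

Let $P$ be a path of length at most $r$. We claim that the parts of its ends are joined by a walk in $G'$ through fewer than $2^c$ parts, all of which meet $P$. To construct it, take the smallest part $Y$ meeting $P$, and recurse on the subpaths before the first and after the last vertex of $P$ in $Y$. The parts chosen along a branch of the recursion are distinct. All of them are weakly $r$-reachable from the part of any vertex in the last subpath of that branch. So the recursion has depth at most $c$, which proves the claim.

Apply Theorem 8 to $G'$ with probability $\delta2^{-c}$, and decompose $G'-Z$ recursively as in the definition of treedepth. For each connected graph $C$ in this recursion, create a hub $(B,z)$. Here $B$ is the union of the parts in $C$, and $z$ is any vertex of the part deleted from $C$. Each point lies in at most $b$ of these sets, and each set has diameter at most $2^b(r+\rho)$.

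Let $d(u,w)\le r$, and apply the claim to a shortest path. With probability at least $1-\delta$ the resulting walk avoids $Z$. Then some $C$ contains the whole walk and has its deleted part on the walk. That part meets the shortest path, so the hub of $C$ serves $(u,w)$ with error $2\rho=\delta r$. ∎

Lemmas 11, 13, and 14 together prove Lemma 6.

## 4 The algorithm

Let $\mu>0$ be a lower bound on all positive solution costs, and let $U\ge\mu$ be an upper bound on all solution costs. Such bounds of polynomial bit length can be read off the input. For $\varepsilon\le1/2$ and $p$ as in Lemma 4, the algorithm is as follows.

1. Start with any solution $L$.
2. Repeat $\lceil2k\ln(U/(\varepsilon\mu))\rceil$ times: replace $L$ by the cheapest solution obtainable from it by a $p$-swap, the empty swap included.

Each candidate is evaluated by a minimum-cost matching computation, so one swap may redirect all facilities. Hub systems and randomness occur only in the analysis.

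*Proof of Theorem 2, assuming Lemma 4.* Let $\Theta=\frac{1+\varepsilon}{1-\varepsilon}\mathrm{OPT}$. For an optimal $O$, the right-hand side in Lemma 4 equals $-(1-\varepsilon)(\mathrm{cost}(L)-\Theta)$. While $\mathrm{cost}(L)>\Theta$, each iteration therefore multiplies $\mathrm{cost}(L)-\Theta$ by at most $1-1/(2k)$. The final cost is at most $\Theta+\varepsilon\mu$. It is zero if $\mathrm{OPT}=0$, and at most $(1+5\varepsilon)\mathrm{OPT}$ otherwise. Rescaling $\varepsilon$ gives the theorem. ∎

For the rest of this section, fix a $\tau$-shallow metric and solutions $L=\{s_1,\dots,s_k\}$ and $O=\{o_1,\dots,o_k\}$. Index them so that optimal matchings send $a_i$ to $s_i$ and to $o_i$. Let $\Gamma=\mathrm{mov}(L)+\mathrm{mov}(O)$, so that $\sum_i d(s_i,o_i)\le\Gamma$.

### 4.1 Routes and guards

The *return step* of facility $i$ is the negative step $s_i\to a_i$. A *route* is a walk of positive length made of signed steps. It has two *terminals*: a *source* at its start and a *sink* at its end. Terminals are distinct objects even if their positions coincide.

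A *route system* is a collection of routes such that

- the sources are distinct members of $L$, and the sinks lie in $F$, and
- all negative steps are return steps, each occurring at most once overall.

If a set $T$ of terminals has equally many sources and sinks, let $S_T$ be the solution obtained from $L$ by removing the sources in $T$ and adding the sinks in $T$.

Let $\varphi:V\to\mathbb R_{\ge0}$ be 1-Lipschitz and let $K\ge3$. A *$K$-guard* is a triple $(s,v,y)$ of a source, a point, and a sink, with $\varphi(s),\varphi(y)>0$ and

$$d(s,v)+d(v,y)\le K\min\{\varphi(s),\varphi(y)\}.$$

Intuitively, a guard asks that a swap closing $s$ also opens $y$, for the sake of $v$. A set of guards has *degree* at most $\Delta$ if each terminal shares guards with at most $\Delta$ other terminals. For each route, we may mark as *essential* at most one guard whose source and sink are those of the route.

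The following lemma is proved in Section 4.3.

**Lemma 15.** For all $K\ge3$, $\Delta\in\mathbb N$, and $\eta\in(0,1)$ there is a $p=p(\tau,K,\Delta,\eta)$ with the following property. Consider a route system of total price $\Pi$ and a set of $K$-guards of degree at most $\Delta$. Let $\Phi$ be the total length of the routes plus the sum of $\varphi$ over all terminals.

One can randomly *cancel* some routes and partition the terminals of the others into *groups* of size at most $p$, each with equally many sources and sinks, such that:

- **(a)** Each route is cancelled with probability at most $5\eta$.
- **(b)** $\mathbb E\sum_T\big(\mathrm{mov}(S_T)-\mathrm{mov}(L)\big)\le\Pi+53\eta\Phi$, where $T$ ranges over the groups.
- **(c)** For each guard $(s,v,y)$, with probability at least $1-13\eta$, all groups $T$ satisfy
$$d(v,S_T)\le\max\{d(v,s),d(v,y)\}+\eta\varphi(s).$$
For essential guards this always holds.

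### 4.2 Constructing the swaps (proof of Lemma 4)

Assume $\varepsilon\le1/10$ and set $\eta=\varepsilon(\varepsilon^2/120)^q$. We regard $s_1,\dots,s_k$ as sources and $o_1,\dots,o_k$ as sinks.

**Anchors.** We first select pairs that will leave a facility reasonably close to every client after every swap. Give the pair $(s_i,o_{i'})$ the *key* $d(s_i,o_i)$ if $i=i'$, and $d(s_i,o_{i'})/\varepsilon$ otherwise. Scan all pairs by non-decreasing key. A pair $(s,o)$ of key $\kappa$ becomes an *anchor* if $d(s,s')>4\kappa$ for every earlier anchor $(s',o')$. Define

$$\varphi(v)=\min\{d(v,s)+\kappa : (s,o)\text{ is an anchor of key }\kappa\}.$$

**Lemma 16.** The function $\varphi$ is 1-Lipschitz, and:

1. $\varphi(s)\le5\kappa$ for every pair $(s,o)$ of key $\kappa$. In particular, $\sum_i(\varphi(s_i)+\varphi(o_i))\le11\Gamma$.
2. Distinct anchors share no terminal. An anchor $(s,o)$ of key $\kappa$ has $\varphi(s)=\kappa$ and $\kappa\le\varphi(o)\le2\kappa$.

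*Proof.* A minimum of 1-Lipschitz functions is 1-Lipschitz. After $(s,o)$ is scanned, some anchor of key at most $\kappa$ has its source within $4\kappa$ of $s$. This gives $\varphi(s)\le5\kappa$, and hence $\varphi(s_i)\le5d(s_i,o_i)$ and $\varphi(o_i)\le6d(s_i,o_i)$.

The sources of distinct anchors with keys $\kappa,\kappa'$ are more than $4\max\{\kappa,\kappa'\}$ apart, while the two ends of a pair are at distance at most its key. This gives the second statement. ∎

**Routes.** Start with the $k$ walks $s_i\to a_i\to o_i$, each consisting of a return step and a positive step. For every anchor $(s_i,o_{i'})$ with $i\ne i'$, make two changes:

- Join the end of the walk of $i'$ to the start of the walk of $i$ by a positive step $o_{i'}\to s_i$.
- Create a separate walk consisting of the positive step $s_i\to o_{i'}$. It takes over these two terminals.

Since anchors are disjoint, this yields some cycles and $k$ walks from sources to sinks. Each anchor is the pair of terminals of one of these walks. Finally, *drop* the cycles and all walks whose two ends have the same position. The terminals of dropped walks have $\varphi=0$ by Lemma 16.

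**Lemma 17.** The remaining walks form a route system of total length at most $2\Gamma$ and total price at most $\mathrm{mov}(O)-\mathrm{mov}(L)+10\varepsilon\Gamma$.

*Proof.* The initial walks have total length $\Gamma$ and total price $\mathrm{mov}(O)-\mathrm{mov}(L)$. An anchor with $i\ne i'$ adds two steps, each of length $d(s_i,o_{i'})=\varepsilon\varphi(s_i)\le5\varepsilon d(s_i,o_i)$. In total this adds at most $10\varepsilon\Gamma\le\Gamma$.

A dropped walk has boundary zero. Lemma 10 with $I=\{a_i\to s_i\}_{i\le k}$ shows that its price is non-negative. ∎

For a client $j$, let $s(j)\in L$ and $o(j)\in O$ be nearest to it, at distances $L_j$ and $O_j$. Put $r_j=L_j+O_j$ and $m_j=\max\{L_j,O_j\}$. The pair $(s(j),o(j))$ has key at most $r_j/\varepsilon$, so

$$\varphi(s(j)),\ \varphi(o(j)),\ \varphi(j)\le6r_j/\varepsilon.\tag{1}$$

Call $j$ *active* if both $\varphi(s(j))$ and $\varphi(o(j))$ exceed $\varepsilon r_j$. In that case $r_j>0$, and neither terminal was dropped.

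**Guards.** The obvious guards $(s(j),j,o(j))$ may have unbounded degree. We reduce the degree by redirecting a few routes to terminals that are in high demand.

**Lemma 18.** Let $K=45/\varepsilon^2$. There is a $\Delta=\Delta(\tau,\varepsilon,q)$ such that one can randomly modify the route system, keeping its sources, and choose $K$-guards of degree at most $\Delta$ with the following properties.

1. Each route is unchanged with probability at least $1-\eta$.
2. Always $\Phi\le101\Gamma/\varepsilon$, and $\mathbb E\,\Pi\le\mathrm{mov}(O)-\mathrm{mov}(L)+10\varepsilon\Gamma+45\eta\Gamma/\varepsilon$.
3. With probability at least $1-3\eta$, a given active client $j$ has a guard $(s,j,y)$ with $d(j,s),d(j,y)\le m_j+\varepsilon r_j$ and $\varphi(s)\le12r_j/\varepsilon$.
4. Every anchor $(s,o)$ of key $\kappa>0$ has an essential guard $(s,s,y)$ with $d(s,y)\le9\kappa/\varepsilon$. If its route is unchanged, then $y=o$.

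*Proof.* We proceed in three stages.

*A graph of bounded out-degree.* An active client $j$ has *class* $i\in\mathbb Z$ if $2^{i-1}<r_j\le2^i$. By (1), both $x\in\{s(j),o(j)\}$ then satisfy

$$\varepsilon2^{i-1}<\varphi(x)\le6\cdot2^i/\varepsilon.\tag{2}$$

Draw a $(2^i,\eta)$-system for each class $i$. With probability at least $1-2\eta$, the system of $j$'s class serves both $(j,s(j))$ and $(j,o(j))$ with error $\eta2^i\le\varepsilon r_j$. In this case fix a *source hub* and a *sink hub* of $j$ that serve these two pairs. Otherwise $j$ gets no guard.

Suppose $j$ has source hub $(B,z)$. Among the sources $s(j')$ of the clients $j'$ with the same class and source hub, let $s'(j)$ be nearest to $z$, with ties broken consistently. Then $s'(j)\in B$, and it depends only on the class and the hub. Moreover,

$$d(j,s'(j))\le d(j,z)+d(z,s(j))\le L_j+\varepsilon r_j.$$

Define $o'(j)$ in the same way from the sink hub $(B',z')$, so that $d(j,o'(j))\le O_j+\varepsilon r_j$. Both $x\in\{s'(j),o'(j)\}$ satisfy (2), and hence

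$$d(s'(j),j)+d(j,o'(j))\le2r_j\le4\varphi(x)/\varepsilon\qquad\text{and}\qquad\varphi(x)\le12r_j/\varepsilon.\tag{3}$$

Form the simple bipartite graph with edges $\{s'(j),o'(j)\}$. Orient each edge using one client $j$ that produced it. The sets $B$ and $B'$ both contain $j$, so they are nested. Orient the edge towards $o'(j)$ if $B\subseteq B'$, and towards $s'(j)$ otherwise.

The head of an edge is then determined by a class and a hub whose set contains the tail. A terminal satisfies (2) for at most $\lceil\log_2(12/\varepsilon^2)\rceil$ classes. So all out-degrees are at most $\Delta_0=\tau(\eta)\lceil\log_2(12/\varepsilon^2)\rceil$. By (3), every edge $\{x,y\}$ satisfies

$$d(x,y)\le4\varphi(x)/\varepsilon\qquad\text{and}\qquad\varphi(y)\le5\varphi(x)/\varepsilon,\tag{4}$$

and likewise with $x$ and $y$ interchanged.

*Redirecting routes.* Let $\pi=\eta/(2\Delta_0)$. Independently, each route picks at most one of the edges leaving its two terminals, each with probability $\pi$. Suppose it picks $x\to y$. If $x$ is its sink, append the positive step $x\to y$. If $x$ is its source, replace the whole route by this positive step. The step has positive length, since $\varphi(x)>0$ and a source and a sink at the same position have $\varphi=0$.

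In both cases the old sink is deleted, and the route gets a new sink at the position of $y$. We call it a *copy* of $y$.

Property 1 is immediate. A redirection increases the length of a route by at most $4\varphi(x)/\varepsilon$, and its price by at most this amount plus its old length. By Lemmas 16 and 17, the expected increase in total price is at most $\eta(2\Gamma+44\Gamma/\varepsilon)$. With (4) we also get

$$\Phi\le(2\Gamma+44\Gamma/\varepsilon)+(11\Gamma+55\Gamma/\varepsilon).$$

This proves property 2.

*Choosing guards.* Call a terminal *heavy* if its in-degree $\nu$ exceeds $\Delta_1=\lceil4/(\pi\eta)\rceil$. The tails of its incoming edges belong to distinct routes, so its number of copies is binomial with mean $\pi\nu$. By Chebyshev's inequality, it has at least $\pi\nu/2$ copies with probability at least $1-\eta$. We then call it *supplied*. Distribute the incoming edges of each supplied sink evenly among its copies, at most $\lceil2/\pi\rceil\le\Delta_1$ per copy. For each supplied source, fix one copy.

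A client $j$ with edge $\{s',o'\}$ receives the guard $(s',j,y)$, where $y$ is

- $o'$, if the head of the edge is not heavy and $o'$ was not deleted;
- the copy assigned to the edge, if the head is $o'$ and is supplied;
- the fixed copy of $s'$, if the head is $s'$ and is supplied.

Given the graph, one of these cases applies with probability at least $1-\eta$. By (3) these triples are $(8/\varepsilon)$-guards, and property 3 holds.

Finally, let $(s,o)$ be an anchor of key $\kappa>0$. Its walk was not dropped. Add the essential guard $(s,s,y)$, where $y$ is the current sink of its route. If $y=o$, then $d(s,y)\le\kappa\le\min\{\varphi(s),\varphi(y)\}$. Otherwise the route picked an edge leaving some $x\in\{s,o\}$, where $\kappa\le\varphi(x)\le2\kappa$. By (4),

$$d(s,y)\le\kappa+8\kappa/\varepsilon\le9\kappa/\varepsilon\qquad\text{and}\qquad\varphi(y)\ge\varepsilon\kappa/5.$$

So this is a $K$-guard, and property 4 holds. The guards have degree at most $\Delta=\Delta_0+\Delta_1+1$. ∎

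*Proof of Lemma 4.* Apply Lemma 15 to the outcome of Lemma 18. There are at most $k$ groups, and each $S_T$ arises from $L$ by a $p$-swap. Since $\eta\le\varepsilon^2$,

$$\mathbb E\sum_T\big(\mathrm{mov}(S_T)-\mathrm{mov}(L)\big)\le\mathrm{mov}(O)-\mathrm{mov}(L)+O(\varepsilon)\Gamma.\tag{5}$$

Consider an anchor $(s,o)$ of key $\kappa$. If $\kappa=0$, its walk was dropped, so $s$ belongs to every $S_T$. Otherwise its essential guard gives $d(s,S_T)\le10\kappa/\varepsilon$ for all $T$, and even $d(s,S_T)\le2\kappa$ if its route is unchanged. Applying this to the anchor that defines $\varphi(v)$, we get for every point $v$ that

$$d(v,S_T)\le10\varphi(v)/\varepsilon\quad\text{for all }T,\text{ always},\tag{6}$$

$$d(v,S_T)\le2\varphi(v)\quad\text{for all }T,\text{ with probability at least }1-\eta.\tag{7}$$

Call a client $j$ *good* if

- **(G1)** $d(j,S_T)\le m_j+2\varepsilon r_j$ for all $T$, and
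- **(G2)** the position of $o(j)$ belongs to $L$ or to some $S_T$.

For an inactive client, (G1) follows from (7), applied to whichever of $s(j)$ and $o(j)$ has $\varphi\le\varepsilon r_j$. For an active client, (G1) holds with probability at least $1-16\eta$, by property 3 of Lemma 18, Lemma 15(c), and $12\eta/\varepsilon\le\varepsilon$.

Condition (G2) holds if the walk of $o(j)$ was dropped, or if its route is neither changed nor cancelled. So it fails with probability at most $6\eta$. Altogether, $j$ is good with probability at least $1-22\eta$.

Let $D_j=\sum_T\big(d(j,S_T)^q-L_j^q\big)$. Only the group containing $s(j)$ can contribute a positive term. If $j$ is good, this term is at most $(1+4\varepsilon)^qm_j^q-L_j^q$. If in addition $O_j<L_j$, then the position of $o(j)$ is not in $L$, and (G2) provides a negative term of at most $O_j^q-L_j^q$. Whether or not $O_j<L_j$, a good client therefore has

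$$D_j\le O_j^q-L_j^q+\big((1+4\varepsilon)^q-1\big)m_j^q.$$

For every client, (1) and (6) give

$$D_j\le(120m_j/\varepsilon^2)^q\le O_j^q-L_j^q+2(120/\varepsilon^2)^qm_j^q.$$

By the choice of $\eta$,

$$\mathbb E\,D_j\le O_j^q-L_j^q+\big((1+4\varepsilon)^q-1+44\varepsilon\big)(L_j^q+O_j^q).$$

Multiply by $\chi(j)$, sum over the clients, and add (5). For fixed $q$ this gives

$$\mathbb E\sum_T\big(\mathrm{cost}(S_T)-\mathrm{cost}(L)\big)\le\mathrm{cost}(O)-\mathrm{cost}(L)+O(\varepsilon)\big(\mathrm{cost}(O)+\mathrm{cost}(L)\big).$$

Some outcome attains this bound, and rescaling $\varepsilon$ proves the lemma. ∎

### 4.3 Grouping the terminals (proof of Lemma 15)

In a directed multigraph with labelled arcs, call a vertex set *balanced* for a label if it contains as many tails as heads of arcs with that label, counted with multiplicity.

**Lemma 19.** Suppose each label has a *domain*, a vertex set containing both ends of all its arcs, and the domains form a laminar family. Suppose each vertex lies in the domains of at most $c$ labels and is incident to at most $\Delta$ arcs of each label. Then the vertices can be partitioned into sets that are balanced for all labels and have size bounded in terms of $c$ and $\Delta$.

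*Proof.* Let $p_0=1$ and $p_i=p_{i-1}(2c\Delta p_{i-1}+1)^c$. The distinct non-empty domains form a forest of height at most $c$, where leaves have height 1. We show that a domain $X$ of height $i$ can be partitioned into sets of size at most $p_i$ that are balanced for every label whose domain is contained in $X$.

Take the partitions of the children of $X$, and singletons for the remaining vertices of $X$. These sets are balanced for all labels with domain strictly inside $X$. For each set, record the number of tails minus the number of heads for each of the at most $c$ labels with domain $X$. These vectors sum to zero, and their entries have absolute value at most $\Delta p_{i-1}$. Merging the sets according to Lemma 9 completes the induction.

Now combine the partitions of the maximal domains, and put every other vertex in a singleton. ∎

We will apply this lemma to the terminals, with arcs for routes and guards that are labelled by hubs.

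**Budgets.** Join two terminals if they share a route or a guard. This graph has degree at most $\Delta+1$. Let $\mathrm{hop}$ denote its unweighted distance, and let $\lambda(y)$ be the length of the route of $y$. The *budget* of a terminal $x$ is

$$b(x)=\max_y\frac{\lambda(y)+\varphi(y)}{(2\Delta+2)^{\mathrm{hop}(x,y)}}.$$

Then $b(x)\ge\lambda(x)+\varphi(x)>0$, and the budgets of adjacent terminals differ by a factor of at most $2\Delta+2$. At most $(\Delta+1)^i$ terminals are $i$ hops away from $y$, so

$$\sum_xb(x)\le2\sum_y\big(\lambda(y)+\varphi(y)\big)\le4\Phi.\tag{8}$$

Since $\varphi$ is 1-Lipschitz, its values at the two terminals of a guard differ by a factor of at most $K+1$.

**Scales.** Let $\Lambda=\max\{2\Delta+2,K+1\}^{1/\eta}$ and choose $\theta\in[0,1)$ uniformly. Round $b(x)$ up to the next number of the form $\Lambda^{i+\theta}$ with $i\in\mathbb Z$, and call the result $R(x)$. If $\varphi(x)>0$, obtain $\rho(x)$ from $\varphi(x)$ in the same way. Two numbers within a factor $\Lambda^\eta$ of each other are rounded differently with probability at most $\eta$. Set

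$$\delta_1=\frac{\eta}{2K\Lambda},\qquad\beta=\frac{\eta}{\tau(\delta_1)K\Lambda},\qquad\delta_2=\beta\delta_1.$$

Given $\theta$, independently draw an *inner* $(K\rho,\delta_1)$-system for each value $\rho$, and an *outer* $(KR,\delta_2)$-system for each value $R$. Their errors are $\eta\rho/(2\Lambda)$ and $\beta\eta R/(2\Lambda)$, respectively.

A terminal $x$ is *deep* if $\varphi(x)>0$ and $\rho(x)\le\beta R(x)$. Fix a representative point in each maximal set of each inner system. If $x$ is deep and lies in a set of the inner system for $\rho(x)$, let $\hat x$ be the representative of the maximal such set. In all other cases let $\hat x$ be the position of $x$. The diameter bound of Definition 5 gives

$$d(x,\hat x)\le\eta R(x)/\Lambda.\tag{9}$$

**Labelling routes.** Consider a route $W$ from $s$ to $y$ with $R(s)=R(y)=R$. Extend it to a walk from $\hat s$ to $\hat y$ by adding a step at each end. This walk has length at most $3R\le KR$. If a hub $(B,z)$ of the outer system for $R$ serves it, give $W$ the label $(\text{route},R,B,z)$. The extended walk does not depend on the outer systems, so a route remains unlabelled with probability at most $2\eta$.

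For a labelled route, $z$ can be inserted into $W$ itself with detour

$$e(W)\le4\eta R/\Lambda\le4\eta b(s).\tag{10}$$

This is clear if the hub uses a step of $W$. If it uses one of the two added steps, then by (9) the point $z$ is within $2\eta R/\Lambda$ of an end of $W$, and we insert it next to that end.

**Labelling guards.** Consider a guard $(s,v,y)$ with $R(s)=R(y)=R$ and $\rho(s)=\rho(y)=\rho$. Either both terminals are deep or neither is. Use the inner system for $\rho$ in the first case, and the outer system for $R$ in the second. The walk $(s,v,y)$ has length at most $K\rho\le KR$. In both cases the error $\alpha$ of the system satisfies

$$2\alpha\le\eta\rho/\Lambda\le\eta\varphi(s),\tag{11}$$

because $\beta R<\rho$ in the second case.

If a hub $(B,z)$ serves the walk, label the guard with $R$, the system used, the hub, and the two integers $\lfloor d(s,z)/\alpha\rfloor$ and $\lfloor d(y,z)/\alpha\rfloor$. Each integer lies between $0$ and $1/\delta_2+1$. A guard remains unlabelled with probability at most $3\eta$.

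**Forming the groups.** Cancel a route if it is unlabelled or has an unlabelled essential guard. This proves (a).

Build a multigraph on the terminals of the surviving routes. Each surviving route gives an arc from its source to its sink, with the label of the route. So does each labelled guard whose terminals both survive. Arcs with the same ends and the same label are identified, so each terminal is incident to at most $\Delta$ arcs per label.

The domain of a label with hub $(B,z)$ consists of the surviving terminals in

$$\{x: R(x)=R,\ \hat x\in B\}\quad\text{if the hub is outer,}$$

$$\{x\text{ deep}: R(x)=R,\ \rho(x)=\rho,\ x\in B\}\quad\text{if the hub is inner.}$$

Each domain contains the ends of its arcs. For guards with outer hubs this uses that their terminals are not deep, so that $\hat x=x$.

The domains are laminar, for the following reasons:

- Domains with different $R$ are disjoint, and so are inner domains with different $\rho$.
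- Domains from one system with the same $R$ are laminar because the sets $B$ are.
- All terminals of an inner domain have the same $\hat x$, so an outer domain with the same $R$ contains all of them or none.

Each terminal lies in the domains of at most $c=(\tau(\delta_1)+\tau(\delta_2))\lceil1/\delta_2+3\rceil^2$ labels. Lemma 19 thus partitions the surviving terminals into balanced groups of size at most $p(\tau,K,\Delta,\eta)$. Balance for the route labels implies that each group has equally many sources and sinks.

**Bounding the movement.** Insert into each surviving route $W$ its hub point $z$. The two new steps keep the sign of the step they replace, so the price of $W$ grows by at most $e(W)$. The point $z$ splits $W$ into a first and a second half.

For a group $T$, let $J_T$ consist of the first halves of the routes whose sources are in $T$, and the second halves of the routes whose sinks are in $T$. Since $T$ is balanced, the hub points cancel in $\partial J_T$. Therefore $L+\partial J_T=S_T$.

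Obtain $I_T$ from $\{a_i\to s_i\}_{i\le k}$ as follows. Whenever a return step was subdivided in a route with a terminal in $T$, subdivide its reversal at the same point. This increases the price by $e(W)$ for that route $W$. The negative steps of $J_T$ are reversals of distinct members of $I_T$, so Lemma 10 gives

$$\mathrm{mov}(S_T)-\mathrm{mov}(L)\le\mathrm{price}(J_T)+\sum_{W\text{ with a terminal in }T}e(W).$$

Each half is used by exactly one group, and each route meets at most two groups. With (8) and (10), and with $W$ ranging over the surviving routes,

$$\sum_T\big(\mathrm{mov}(S_T)-\mathrm{mov}(L)\big)\le\sum_W\big(\mathrm{price}(W)+3e(W)\big)\le\sum_W\mathrm{price}(W)+48\eta\Phi.$$

The last sum exceeds $\Pi$ by at most the total length of the cancelled routes, whose expectation is at most $5\eta\Phi$. This proves (b).

**Verifying the guards.** A guard $(s,v,y)$ gives an arc with probability at least $1-13\eta$. Suppose it does, and let $z$ be its hub point and $\alpha$ the error of its system. There are two cases.

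First let $d(v,z)+d(z,y)\le d(v,y)+\alpha$. The group of $s$ contains a tail with the guard's label, and hence also a head $y'$ with this label. The label records the rounded distance to $z$, so $d(z,y')\le d(z,y)+\alpha$. Thus $d(v,y')\le d(v,y)+2\alpha$. Every $S_T$ contains $s$ or $y'$, since these two lie in the same group.

Otherwise $d(s,z)+d(z,v)\le d(s,v)+\alpha$. By the same argument, the group of $y$ contains a source $s'$ with $d(v,s')\le d(v,s)+2\alpha$. Every $S_T$ contains $s'$ or $y$.

In both cases, (11) gives the inequality in (c). An essential guard gives an arc unless its route is cancelled, and then $s$ belongs to every $S_T$. This proves (c) and completes the proof of Lemma 15. ∎

## 5 Arbitrary destinations in Euclidean space

*Proof of Corollary 3.* Let $P$ be the set of starting points and clients, given with rational coordinates. We may assume $|P|\ge2$ and $\varepsilon\le1/2$. Let $\ell$ and $D$ be the smallest and largest distances between distinct points of $P$. Projecting onto the convex hull of $P$ does not increase the distance to any point of $P$. Hence some optimal solution has all its destinations within distance $D$ of $P$.

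Let $F$ consist of $P$ together with the following grids. For each $u\in P$ and each integer $i$ with $\varepsilon\ell\le2^i\le2D$, take a rational grid that has a point within $\varepsilon2^{i-1}$ of every point in the ball of radius $2^i$ around $u$. For fixed dimension and $\varepsilon$, the set $F$ has polynomial size.

Let $x$ be an optimal destination and $u$ its nearest point in $P$. If $\|x-u\|\le\varepsilon\ell$, replace $x$ by $u$. Otherwise replace $x$ by a grid point within distance $\varepsilon\|x-u\|$. In either case the distance to each point of $P$ grows by a factor of at most $1+2\varepsilon$. So restricting the destinations to $F$ loses a factor of at most $(1+2\varepsilon)^q$.

Finally, replace the Euclidean norm by a rational polyhedral norm within a factor $1+\varepsilon$ of it. The resulting metric on $F$ is rational and has bounded doubling dimension, so Theorem 2 applies. ∎
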